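\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Ivrii's conjecture for outer billiards without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for the outer billiard about an arbitrary planar convex body, almost every $(2n+1,n)$ or $(2n,n-1)$-periodic orbit reflects only at corners. For all periods, we show that almost every periodic orbit is osculated by an algebraic family of periodic orbits. This proves Ivrii's conjecture for a large class of non-smooth tables and reduces the general case to piecewise algebraic ones.
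\end{abstract}

\maketitle

\section{Introduction}

Ivrii \cite{Iv} obtained the second term in Weyl's asymptotics under the hypothesis that periodic billiard orbits form a null set, and conjectured that every smooth domain satisfies it. Period 3 was settled by Rychlik \cite{Ry} in the plane and by Vorobets \cite{Vo} in all dimensions, and period 4 in the plane by Glutsyuk and Kudryashov \cite{GK}. The recent preprint \cite{W} is devoted to the full planar conjecture; it is not used here.

For outer billiards about smooth strongly convex curves, open sets of periodic points were excluded by Genin and Tabachnikov \cite{GT} for period 3, by Tumanov and Zharnitsky \cite{TZ} for period 4, and by Tumanov \cite{Tu} for the types $(5,2)$ and $(6,2)$. Here the type $(n,m)$ means period $n$ and winding number $m$. The closest work to ours is that of Sharipova \cite{Sh}. She proved that the points of types $(2n+1,n)$ and $(2n,n-1)$ have empty interior, and that the points of periods 3 and 4 have measure zero. For period 3 in higher dimensions see \cite{A,B}.

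The outer billiard map is defined almost everywhere outside any convex body, and we make no smoothness assumption. A \emph{corner} is a boundary point with more than one supporting line, and a \emph{corner orbit} is an orbit that reflects only at corners. Such orbits can fill open sets, as the $(4,1)$-orbits about a square do. So the natural form of the conjecture is the following.

\begin{conjecture}\label{conj}
For every planar convex body, almost every periodic point of the outer billiard belongs to a corner orbit.
\end{conjecture}

We prove it for the types considered in \cite{Sh}.

\begin{theorem}\label{star}
For every planar convex body, the $(2n+1,n)$-periodic points have measure zero, and almost every $(2n,n-1)$-periodic point belongs to a corner orbit. In particular, both sets have measure zero if the boundary is $C^1$.
\end{theorem}

To treat all periods, write the non-vertical supporting lines of the body as $v=au-b(a)$, with one function $b$ for the lower lines and one for the upper lines. Call the line of slope $a_0$ \emph{algebraic} if all successive approximate derivatives of $b$ exist at $a_0$ and the series
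\[
\hat b(a)=\sum_{k\ge0} b^{(k)}(a_0)(a-a_0)^k/k!
\]
is an algebraic function. For almost every such $a_0$, either $\hat b$ is affine or $b''(a_0)\ne0$. Accordingly, the lines $v=au-\hat b(a)$ pass through a point or envelop an algebraic arc of nonzero curvature. We call this point or arc the \emph{osculating mirror}. For a smooth strongly convex curve it is an algebraic arc having contact of infinite order with the curve.

\begin{theorem}\label{main}
For every planar convex body and almost every periodic point $x$, all sides of the trajectory of $x$ lie on algebraic supporting lines, and the composition of the reflections in their osculating mirrors is the identity near $x$. If all these mirrors are points, then the orbit of $x$ is a corner orbit.
\end{theorem}

\begin{corollary}\label{all}
Suppose that for almost every slope the osculating mirrors either do not exist, or are points, or are arcs of ellipses. Then Conjecture \ref{conj} holds for this body, for all periods.
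\end{corollary}

The hypothesis holds, for example, if the radius of curvature, as a function of the tangent direction, vanishes almost everywhere or is approximately differentiable almost nowhere. It also holds if the boundary is made of segments, elliptic arcs and non-algebraic analytic arcs.

\begin{corollary}\label{red}
If Conjecture \ref{conj} fails for some convex body and some type $(n,m)$, then there is a convex body bounded by finitely many algebraic arcs and segments that has an open set of $(n,m)$-periodic points whose orbits are not corner orbits.
\end{corollary}

Thus lack of smoothness cannot be the source of a counterexample. We do not prove Conjecture \ref{conj} in full: the piecewise algebraic case in Corollary \ref{red} is settled here only for elliptic arcs and for the types in Theorem \ref{star}.

In section 2 we show that periodicity on a set of positive measure forces the boundary to have approximate derivatives of all orders, and we deduce the results above from a statement about formal power series. That statement is proved in section 3.

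\section{Ivrii's conjecture for convex bodies}

Let $X\subset\R^2$ be a compact convex set with interior points. The outer billiard map $F$ reflects a point $x^-$ in the point $z$ where a supporting line through $x^-$ touches $X$, the line being chosen so that the motion is counterclockwise. If the line is $v=au-b(a)$, then
\begin{equation}\label{law}
z=(b',ab'-b),\qquad e=(1,a),\qquad x^\pm=z\pm we,\qquad F(x^-)=x^+ .
\end{equation}
For lower lines $b$ is convex and $w>0$. For upper lines $b$ is concave and $w<0$. In the coordinates $(a,w)$ the area element at both $x^-$ and $x^+$ is $|w|\,da\,dw$. Hence $F$ preserves area, and a null set of slopes corresponds to a null set of points. We discard null sets without comment.

Call a function \emph{differentiable} on a measurable set if it is approximately differentiable almost everywhere on it. Equivalently, the set is covered, up to a null set, by countably many measurable pieces on each of which the function agrees with a $C^1$ function; it suffices that it be Lipschitz on each piece \cite[3.1.8, 3.1.16]{Fe}. The usual rules of calculus hold almost everywhere, provided the inner functions in the chain rule pull null sets back to null sets. A function that vanishes on a set has zero derivative almost everywhere on that set. \emph{Smooth} will mean that all successive derivatives exist in this sense.

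The monotone function $b'$ is differentiable. Writing $[p,q]=\det(p,q)$, we get from \eqref{law}
\begin{equation}\label{diff}
[e,dx^\pm]=\pm w\,da,\qquad dz=b''e\,da,\qquad dx^+=-A\,dx^-,
\end{equation}
where $Aq=q+s[e,q]e$ and $s=2b''/w\ge0$. The last formula is the shear of Gutkin and Katok \cite{GuK}. Along an orbit $x_i=F^i(x_0)$, the index $i$ refers to the side $x_ix_{i+1}$, and $b_i^{(k)}$ stands for $b_i^{(k)}(a_i)$. All the $x_i,a_i,w_i$ are differentiable functions of $x_0$, and any $x_i$ can be taken as the independent variable.

\subsection{A regularity lemma}

Averaging a functional equation over level curves is a classical way to gain regularity; see \cite{Ja,Pi}, and \cite{Ch} for three-term equations on sets of positive measure. We need a version for any number of terms, on a measurable set, with inner functions that are only once differentiable.

\begin{lemma}\label{reg}
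Let $\varphi_1,\dots,\varphi_N$ and a vector function $y$ be differentiable on a measurable set $P\subset\R^2$, with $d\varphi_j\ne0$ and $d\varphi_i\wedge d\varphi_j\ne0$ for $i\ne j$. Let $f_j$ be measurable and let $\Phi$ be of class $C^1$. Suppose that
\[
\Phi\bigl(y(x),f_1(\varphi_1(x)),\dots,f_N(\varphi_N(x))\bigr)=0\quad\text{on }P,
\]
and that the last $N$ partial derivatives of $\Phi$ are nonzero at these points. Then $f_j$ is approximately differentiable at $\varphi_j(x)$ for almost every $x\in P$.
\end{lemma}

\begin{proof}
The hypotheses pass to subsets of $P$. So it is enough to assume $|P|>0$ and find a subset of positive measure on whose image under $\varphi_j$ the function $f_j$ is Lipschitz, for all $j$.

By Lusin's theorem we may assume that $P$ is compact, $y$ and $\varphi_j$ are $C^1$, and $f_j\circ\varphi_j$ is continuous on $P$. Magnify a neighborhood of a density point of $P$ and make affine changes of $\varphi_j$ and $f_j$. Then, for fixed pairwise non-parallel unit vectors $n_j$ and any small $\delta>0$, the following holds on the disc $|x|\le2$. The complement of $P$ has area at most $\delta^2$, $\varphi_j(0)=0$, $|\nabla\varphi_j-n_j|\le\delta$, and for $x,x'\in P$ we have $|f_j(\varphi_j(x))|\le1$ and
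\begin{equation}\label{lin}
\Bigl|\sum_j\Delta_j\Bigr|\le|x-x'|+\delta\sum_j|\Delta_j|,\qquad \Delta_j=f_j(\varphi_j(x))-f_j(\varphi_j(x')).
\end{equation}
The constants below depend only on the $n_j$.

Fix $0<c<1$ with $|n_i\cdot n_j|+2c<1$ for $i\neq j$. For $|t|\le1$ and $|\sigma|\le c$, let $\gamma_i(t,\sigma)$ be the point where $\varphi_i=t$ and $[n_i,x]=\sigma$. For $j\ne i$ the function $\psi_{ij}=\varphi_j\circ\gamma_i$ takes values in $[-1,1]$, and
\[
\partial_t\psi_{ij}=p_{ij}+O(\delta),\qquad \partial_\sigma\psi_{ij}=q_{ij}+O(\delta),
\]
with constants $|p_{ij}|\le1$ and $q_{ij}\ne0$. Let $T_i$ be the set of $t\in[-1,1]$ for which $\{\sigma:\gamma_i(t,\sigma)\notin P\}$ has measure at most $\delta$. The complement of $T_i$ in $[-1,1]$ has measure $O(\delta)$.

For $h>0$ let $S\le 2/h$ be the least number such that
\[
|f_j(t)-f_j(t')|\le S(|t-t'|+h)\qquad\text{for all $j$ and all }t,t'\in T_j .
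\]
Put $g_j(t)=\min\{1,\inf_{t'\in T_j}(f_j(t')+S|t-t'|)\}$. This function is $S$-Lipschitz on $\R$, and $|g_j|\le1$. Let $k_j=f_j-g_j$ on $T_j$ and $k_j=0$ elsewhere. Then $0\le k_j\le Sh\le2$.

Take $t,t'\in T_i$ and put $r=|t-t'|$. For all $\sigma$ outside a set of measure $O(\delta)$, the points $\gamma_i(t,\sigma)$ and $\gamma_i(t',\sigma)$ lie in $P$, and each $\varphi_j$ sends them to $T_j$. For every $\sigma$, the quantity
\[
\tilde\Delta_j(\sigma)=(g_j+k_j)(\psi_{ij}(t,\sigma))-(g_j+k_j)(\psi_{ij}(t',\sigma))
\]
is $O(S(r+h))$. Integrating \eqref{lin} in $\sigma$, we obtain
\[
|f_i(t)-f_i(t')|\le Cr+C\delta S(r+h)+C\sum_{j\ne i}\Bigl|\int\tilde\Delta_j\,d\sigma\Bigr| .
\]

In the $g_j$ part of the integral, replace $\psi_{ij}(t',\sigma)$ by $\tau+p_{ij}(t'-t)$, where $\tau=\psi_{ij}(t,\sigma)$. Then replace $d\sigma$ by $d\tau/|q_{ij}|$. Each replacement costs $O(\delta Sr)$. What remains is the integral of $g_j(\tau)-g_j(\tau+p_{ij}(t'-t))$ over an interval, and this is $O(r)$.

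In the $k_j$ part, change variables in the two terms separately, at the cost $O(\delta Sh)$. What remains is the difference of the integrals of $k_j$ over two intervals whose ends differ by $O(r)$. This is again $O(r)$.

Thus $|f_i(t)-f_i(t')|\le Cr+C\delta S(r+h)$, and so $S\le C+C\delta S$. For small $\delta$ this bounds $S$ independently of $h$. Hence $f_j$ is Lipschitz on $T_j$. The set $P\cap\bigcap_j\varphi_j^{-1}(T_j)$ has positive measure.
\end{proof}

\subsection{Orbits with zero radii of curvature}

\begin{proposition}\label{flat}
Almost every periodic point for which all $b_i''$ vanish belongs to a corner orbit.
\end{proposition}

\begin{proof}
Let $x_0$ be a density point of a set of such $n$-periodic points, on which the $x_i$ and $a_i$ agree with $C^1$ functions satisfying \eqref{diff}. Then $dx_i=(-1)^idx_0$, so $n$ is even. Choose a vector $q$ parallel to none of the $e_i$, and points $x_0+\varepsilon(q+o(1))$ of this set with $\varepsilon\downarrow0$. Denote increments by $\Delta$.

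Periodicity gives $\sum(-1)^i\Delta z_i=0$. Since $b_i'$ is monotone, $\Delta z_i=\int(1,a)\,db_i'=\Delta b_i'\,(e_i+o(1))$. Therefore
\[
\sum_i(-1)^i\Delta b_i'\,\bigl([e_i,q]+o(1)\bigr)=0 .
\]
By \eqref{diff}, $w_i\Delta a_i=-(-1)^i\varepsilon([e_i,q]+o(1))$, and by convexity $w_i\Delta a_i\Delta b_i'\ge0$. So all terms of the sum are nonpositive, and all $\Delta b_i'$ vanish. As $\Delta a_i\ne0$, the function $b_i'$ is constant on an interval that contains $a_i$. Hence $z_i$ is a corner.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first state the result of section 3. A \emph{formal trajectory} consists of complex power series $b_0,\dots,b_l$ in one variable and power series $a_i,w_i$ in two variables, such that $x_i=z_i-w_ie_i$ and $x_{i+1}=z_i+w_ie_i$ as in \eqref{law}. The $w_i$ have nonzero constant terms, and each $x_i$ is a formal coordinate system. The identities \eqref{diff} remain valid. Put
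\[
K_i=\C(a_i,b_i,b_i',b_i'',\dots),\qquad d_i=\trdeg_\C K_i .
\]
The side $i$ is \emph{transcendental} if $d_i\ge2$, that is, if the series $b_i$ is not algebraic. Sides $i$ and $j$, of a formal or an actual trajectory, are \emph{conjugate} if $da_i\wedge da_j=0$.

\begin{proposition}\label{free}
If all $d_i$ are finite and no two transcendental sides are conjugate, then the field $K_0\cdots K_l(x_0)$ has transcendence degree $2+\sum_{i=0}^l(d_i-1)$.
\end{proposition}

Suppose that on a set $P$ of $n$-periodic points of positive measure some side is not algebraic. Shrinking $P$, we may assume that the following are the same at all its points: which sides are lower and which are upper, which are algebraic, and which pairs are conjugate.

The sides $i$ and $i+n$ are conjugate. So we can choose two conjugate non-algebraic sides at the least possible distance, and number them $0$ and $l+1$. Let $I\subset\{1,\dots,l\}$ be the set of non-algebraic sides between them. The sides in $I$ are conjugate neither to each other nor to $0$ or $l+1$.

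Take $x_1=(u,v)$ as the independent variable and put $\partial=\partial_u+a_0\partial_v$. Then $\partial a_0=\partial a_{l+1}=0$.

\emph{Step 1: the sides in $I$ are smooth.} By \eqref{diff}, the conjugacy of $0$ and $l+1$ is the equation
\[
\Psi_2:=[e_{l+1},A_l\cdots A_1e_0]=0 .
\]
The partial derivative of $\Psi_2$ with respect to $b_i''$ is
\[
\lambda_i=\frac2{w_i}\,[e_i,A_{i-1}\cdots A_1e_0]\,[e_{l+1},A_l\cdots A_{i+1}e_i].
\]
For $i\in I$ both $\lambda_i$ and $\partial a_i$ are nonzero. Lemma \ref{reg}, with $\varphi_i=a_i$ and $f_i=b_i''$ for $i\in I$, shows that $b_i'''$ exists.

We can therefore apply $\partial$ to the equation and repeat the argument. For $k\ge3$ we obtain
\begin{equation}\label{psi}
\Psi_k:=\partial^{k-2}\Psi_2=\sum_{i=1}^l\lambda_i(\partial a_i)^{k-2}b_i^{(k)}+\dots=0 .
\end{equation}
The omitted terms are rational in $a_0$, $a_{l+1}$ and in the $a_i,w_i,b_i'',\dots,b_i^{(k-1)}$ with $1\le i\le l$. At each stage Lemma \ref{reg} gives the existence of $b_i^{(k+1)}$. Hence the map $W:x_1\mapsto x_{l+1}$ is smooth on $P$, and its derivatives are given by the same formulas as for smooth curves.

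\emph{Step 2: the side $0$ is smooth.} Consider the polynomial
\[
Q(a)=[DW\,e,D^2W(e,e)],\qquad e=(1,a).
\]
The equations $\Psi_2=\Psi_3=0$ say that $\partial W$ and $\partial^2W$ are parallel to $e_{l+1}$. Thus $Q(a_0)=0$.

Suppose that $Q$ is the zero polynomial on a set of positive measure. There $D^2W(p,p)=\mu(p)DWp$ for a linear form $\mu$. Differentiating $\det DW=1$ gives $\mu=0$, so the matrix $J=DW$ has zero derivative. Write $Je_0=ce_{l+1}$, where $c\neq0$. Then $da_{l+1}=c^{-2}da_0$, and \eqref{diff} gives $w_{l+1}=-cw_0$. Consequently
\[
z_{l+1}=x_{l+1}+J(z_0-x_1),\qquad dz_{l+1}=J\,dz_0,\qquad b''_{l+1}=c^3b_0'' .
\]
So $s_{l+1}=-c^2s_0$. Both shears are nonnegative, hence $b_0''=0$ on this set. The higher derivatives of $b_0$ then vanish too, and the side $0$ is algebraic. This is a contradiction.

So $Q\ne0$. After shrinking $P$, the slope $a_0$ is a simple root of a fixed derivative of $Q$, and is therefore smooth on $P$. We have
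\begin{equation}\label{recover}
b_0=a_0u-v,\qquad w_0=1/\partial_va_0,\qquad b_0^{(k+1)}=w_0\,\partial_vb_0^{(k)} .
\end{equation}
By induction, using Lemma \ref{reg} with $N=1$, all the derivatives $b_0^{(k)}$ exist.

\emph{Step 3: passage to power series.} At a typical point of $P$, replace $b_0,\dots,b_l$ by their Taylor series. This gives a formal trajectory whose transcendental sides are those in $I\cup\{0\}$. No two of them are conjugate. Define $a_{l+1}$ as the slope of $\partial W$. If a rational expression in our variables vanishes on $P$, then so do all its derivatives, and so its Taylor series is zero. Therefore $Q(a_0)=0$ and \eqref{psi} hold formally, and $Q\ne0$.

Let $E_k$ be the algebraic closure of the field generated by $x_1$ and the $a_i,b_i,\dots,b_i^{(k)}$ with $1\le i\le l$. For $k\ge3$, the derivations $\partial_u,\partial_v$ map $E_k$ to $E_{k+1}$. The field $E_3$ contains $a_0$, $a_{l+1}$, and the fields $K_i$ of the algebraic sides. So $\Psi_4=0$ reads
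\[
\sum_{i\in I}\mu_ib_i^{(4)}\in E_3,\qquad 0\ne\mu_i\in E_3 .
\]
We use Abel's elimination. Fix $i\in I$. For each other $j\in I$ in turn, apply a nonzero derivation in $E_3\partial_u+E_3\partial_v$ that kills $a_j$. It removes the $j$-th leading term and keeps the $i$-th. We arrive at $b_i^{(k+1)}\in E_k$ for $k=|I|+2$.

Hence some $E_k$ is stable under differentiation; if $I$ is empty, $E_3$ is. It has finite transcendence degree and contains $K_1,\dots,K_l$. By \eqref{recover} it contains $K_0$. So all $d_i$ are finite, and $K_0$ is algebraic over $K_1\cdots K_l(x_1)$. This field has transcendence degree at most $2+\sum_{i=1}^l(d_i-1)$. Since $d_0\ge2$, this contradicts Proposition \ref{free}.

Thus, at almost every periodic point, all sides are algebraic. As in Step 3, the identity $x_n=x_0$ holds for the Taylor series. Algebraic power series converge, so the composition of the reflections in the osculating mirrors is the identity near $x_0$. The last assertion of the theorem is Proposition \ref{flat}. \qed

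\subsection{The cases of $(2n+1,n)$ and $(2n,n-1)$}

\begin{proof}[Proof of Theorem \ref{star}]
We follow the shear and rotation argument of \cite{GT,Sh}, allowing zero shears. Consider a typical periodic point of type $(p,m)$ whose orbit is not a corner orbit. Then $dF^p$ is the identity, and by Proposition \ref{flat} some shear is positive, say $s_1>0$. Let $\alpha_i\in(0,\pi)$ be the angles of the trajectory. Their sum is $\pi(p-2m)$.

Transport the direction of the side $0$ by the differential, and follow a real lift of its angle with the current side, starting from zero. Each shear weakly decreases this angle, fixes the multiples of $\pi$, and never carries the angle across one of them. The factor $-1$ in \eqref{diff} and the passage to the next side together add $\alpha_i$. So the angle stays positive after the first step, and it ends at a positive multiple of $2\pi$. The shear $s_1$ decreases it strictly. Hence $\sum\alpha_i>2\pi$, that is, $p-2m>2$. This excludes both types.

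Finally, a corner orbit of odd period is determined by its sequence of corners. There are only countably many such orbits.
\end{proof}

\subsection{Arbitrary periods}

\begin{proof}[Proof of Corollary \ref{all}]
By Theorem \ref{main}, a counterexample gives a composition $F_n\cdots F_1$ that is the identity on an open set. Each $F_k$ is a point reflection or the counterclockwise outer billiard map about an ellipse, and at least one ellipse occurs. Extend each map of the second kind by the identity inside its ellipse. Then all $F_k$ are orientation-preserving semialgebraic homeomorphisms of the plane.

Consider the points whose successive images lie strictly outside the corresponding ellipses, and let $U$ be a component of this set that meets our open set. By analyticity, the composition is the identity on $U$. The complement of $U$ has interior points. So $\partial U$ contains an arc $\Gamma_0$, with $U$ on its right, such that the following holds. The arcs $\Gamma_k=F_k(\Gamma_{k-1})$ are analytic and are mapped diffeomorphically to one another. Each $\Gamma_{k-1}$ either lies on the $k$-th ellipse or has a neighborhood on which $F_k$ is an analytic diffeomorphism. The first case occurs at least once.

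Transport a parameter on $\Gamma_0$ to all the $\Gamma_k$. Follow a point of $U$ at a small distance $\varepsilon$ from the middle of $\Gamma_0$. Its distance from $\Gamma_k$ stays comparable to $\varepsilon$. In the second case, the parameter of its projection to the arc changes by $O(\varepsilon)$. In the first case, the exterior of the ellipse is on the right, so the parameter runs counterclockwise and increases by at least $c\sqrt\varepsilon$, with $c>0$. The total change is positive, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{red}]
Take a typical $(n,m)$-periodic point whose orbit is not a corner orbit. By Theorem \ref{main} its sides have osculating mirrors, and one of them is an arc. If $z_j\ne z_i$, then $z_j$ lies strictly on the inner side of the $i$-th supporting line. If $z_j=z_i$, the two mirrors coincide: either the two lines are the same, or $z_i$ is a corner and both mirrors are this point. So the convex hull of sufficiently small pieces of the mirrors has the required property.
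\end{proof}

\section{Formal trajectories}

In this section we prove Proposition \ref{free}. We do so by letting one side shrink to its tangency point. Degenerations of periodic orbits were used in a related way in \cite{GK}.

All fields contain $\C$, a bar over a field denotes its algebraic closure, and \emph{independent} means algebraically independent. A field containing a vertex $x=(u,v)$ is \emph{differential} if it is stable under $\partial_u$ and $\partial_v$. The fields $K_i$ are finitely generated, because $d_i<\infty$. Put
\[
M_i=K_i(w_i)=K_i(x_i)=K_i(x_{i+1}),\qquad E_{[i,j]}=M_i\cdots M_j .
\]
The derivative along the side $i$ kills $K_i$ but not $w_i$, so $\trdeg M_i=d_i+1$. By \eqref{diff}, $E_{[i,j]}$ is differential with respect to each of its vertices.

For a transcendental side, $b''\ne0$ and the two coordinates of $z$ are independent. If $d\ge3$, then $a$ is transcendental over $\C(z)$. Indeed, $a$ is the derivative of the second coordinate of $z$ with respect to the first, so otherwise all of $K$ would be algebraic over $\C(z)$.

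We shall use a theorem of Bonnet \cite{Bo}. For an algebraic foliation of an irreducible complex variety, the Zariski closure of the leaf through a very general point has codimension equal to the transcendence degree of the field of rational first integrals.

\subsection{One side over a differential field}

\begin{lemma}\label{dich}
Let $x$ be an endpoint of a side with field $K$ of transcendence degree $d$. Let $B\ni x$ be a finitely generated differential subfield of the fraction field of the power series in $x$. Then either $K\subset\ov B$ or $\trdeg_BBK=d-1$.
\end{lemma}

\begin{proof}
If $a\in\ov B$, then $K\subset \ov B$ by formulas like \eqref{recover}. Suppose that $a\notin\ov B$ and that $\rho=\trdeg_BBK\le d-2$.

Choose smooth affine models $V_B$, $V_K$ and $V\subset V_B\times V_K$ of $B$, $K$ and $BK$. We may assume that $\partial_u,\partial_v$ and $a$ are regular, that $V\to V_B$ is a submersion, and that $da$ does not vanish on its fibers. The only constants in $BK$ are complex numbers, so the leaf of $\partial_u,\partial_v$ through some point $p\in V$ is Zariski dense. Let $Y$ be a small connected neighborhood of $p$ in its fiber, and let $U$ be a small ball around $x^0=x(p)$.

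Moving $Y$ by the two flows and projecting to $V_K$, we get a holomorphic map $\pi:U\times Y\to V_K$. The Zariski closure $Z_x$ of $\pi(x,Y)$ is irreducible of dimension $\rho$, and its degree is at most a constant $c$. Since $\partial_u+a\partial_v$ kills $K$, the map $\pi(\cdot,y)$ is constant on the line through $x$ of slope $a(x,y)$.

For a large integer $q$ put $N=cq+1$. Choose $x^1,\dots,x^N\in U$ such that the lines $x^0x^j$ have distinct slopes close to $a(p)$. The polynomials of degree at most $q$ restrict to a space of dimension at least $c'q^d$ on $V_K$, with $c'>0$. On each $Z_{x^j}$ they restrict to a space of dimension at most $c\binom{q+\rho}{\rho}$ \cite{Cha}. As $\rho+1<d$, some such polynomial $\Phi$ vanishes on all the $Z_{x^j}$ but not on $V_K$.

Let $x$ be near $x^0$. If $a(x,y)$ is the slope of the line $xx^j$, then $\pi(x,y)=\pi(x^j,y)$. So $\Phi$ vanishes on $N$ distinct hypersurfaces of $Z_x$. By B\'ezout's theorem it vanishes on $Z_x$. Thus $\Phi\circ\pi$ vanishes on the leaf through $p$, which contradicts its density.
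\end{proof}

\subsection{Expansion at the tangency point}\label{exp}

Take a transcendental side, with fields $K$ and $M=K(w)$, and its endpoint $x=z+we$. Let $B\ni x$ be a finitely generated differential field that is independent of $M$ over $\C(x)$.

The valuation $\ord_w$ of $M$ is trivial on $\C(x)$, because the coordinates of $z$ are independent. Let $t$ be a transcendence basis of $B$ over $\C(x)$. Take the Gauss extension of $\ord_w$ to $M(t)$, and extend it to $BM$. The result is trivial on $B$, and the residues of $B$ are independent of $K$ over $\C(z)$.

The extension $BM/M(t)$ is unramified, since it comes from a finite extension of the trivially valued field $\C(x,t)$. The commuting derivations $\partial_w$ and $\xi=\partial_a$ act on $B$ as the derivatives in the directions $e$ and $b''e+w(0,1)$. So they preserve the valuation ring, and $\ker\partial_w$ is a coefficient field of the completion. We obtain an embedding
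\[
\ov{BM}\subset\cP=\bigcup_j\varkappa((w^{1/j})),
\]
where $\varkappa\supset K$ is the algebraically closed residue field and $\xi$ acts on the coefficients.

By \eqref{diff}, the derivative with respect to $x$ in a direction $p=(p_1,p_2)$ is
\[
D=\frac{[e,p]}{w}\,(\xi-b''\partial_w)+p_1\partial_w .
\]
Suppose that $p_1,p_2$ have nonnegative order. If $\ord f\ge0$, then $\ord Df>-2$. Call $D$ \emph{transversal} if $\ord[e,p]=0$; an example is $\partial_v$. In that case there is a nonzero $c\in\varkappa$ such that
\begin{equation}\label{drop}
Df/f=c\,(\ord f)\,w^{-2}+\text{terms of higher order}\qquad\text{whenever }\ord f\ne0 .
\end{equation}

\subsection{A shortest counterexample}

Suppose that Proposition \ref{free} fails, and take a shortest trajectory for which it does. Number its sides $0,\dots,r+1$. The two end sides are transcendental.

Since they are not conjugate, there is a derivation that kills $K_0$ and acts on $K_{r+1}$ as $d/da_{r+1}$. Wronskians show that these two fields are linearly disjoint over $\C$. So the total transcendence degree is at least $d_0+d_{r+1}$, and there must be a transcendental side between them. Let $k$ be the first one.

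Put $E=E_{[1,r]}$ and $\cL=E_{[0,r+1]}$. By minimality, $E$ is independent of $M_0$ over $\C(x_1)$, and of $M_{r+1}$ over $\C(x_{r+1})$. By Lemma \ref{dich},
\[
\ov{\cL}=\ov{EM_0}=\ov{EM_{r+1}} .
\]
In particular $d_0=d_{r+1}$; call this number $d$. Embed $\ov\cL$ in $\cP$ as in section \ref{exp}, using the side $0$ and $B=E$. In the rest of this subsection, $a,b,w$ refer to the side $0$.

There is a second tangent from $x_1$ to the same formal curve. Its slope is $a+h$, where $h=2w/b''+\cdots\in K_0[[w]]$ solves
\begin{equation}\label{h}
b(a+h)=b+(b'+w)h .
\end{equation}
Put $w'=b'+w-b'(a+h)=-w+\cdots$. The substitution $(a,w)\mapsto(a+h,w')$, applied to coefficients by Taylor's formula for $\xi$, extends to an automorphism $\iota$ of $\cP$. It preserves orders and residues. It fixes $x_1$, and so it commutes with $\partial_u$ and $\partial_v$.

For $f\in \ov E$, the element $\iota f-f$ and all its $\partial_v$-derivatives have positive order. By \eqref{drop} this forces $\iota f=f$. So $\iota$ fixes $\ov E$ and commutes with the derivatives with respect to $x_{r+1}$ as well.

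\begin{lemma}\label{moves}
The automorphism $\iota$ does not map $\ov\cL$ into itself.
\end{lemma}

\begin{proof}
Otherwise $h=\iota a-a$ is algebraic over $M_0(t)$. The residues of $t$ are independent over $K_0$, so $t$ is independent over $K_0((w))$. Hence $h$ is algebraic over $K_0(w)$. By \eqref{h}, the series $b(a+h)\in K_0[[h]]$ is then algebraic over $K_0(h)$.

So finitely many monomials in $a+h$ and $b(a+h)$ have zero Wronskian with respect to $h$. At $h=0$ this is the Wronskian of the same monomials in $a$ and $b$. Hence $b$ is algebraic over $\C(a)$, which is false.
\end{proof}

Let $H$ be $M_0$ or $M_{r+1}$, and let $(U,V)$ be $x_1$ or $x_{r+1}$ respectively. The Jacobian matrix of $x_1\mapsto(U,V)$ lies in $SL_2(E)$. So one of the two partial derivatives is transversal, say $D=\partial_V$. Equivalently, $\ord\xi U=0$.

The valuation is nontrivial on $H$. Otherwise $\iota$ would fix $H$, by the argument used for $\ov E$, and this contradicts Lemma \ref{moves}. Take $\tau\in H$ of positive order. If $f\in H$ has order greater than $-2$, then $g=f\tau/D\tau$ has positive order, and by \eqref{drop} the leading term of $Dg$ is a nonzero rational multiple of that of $f$. Successive approximation now gives an element $\zeta_H$ of the completion of $H$ with
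\begin{equation}\label{zeta}
D\zeta_H=1,\qquad \ord\zeta_H=2,\qquad \iota\zeta_H=\zeta_H .
\end{equation}
The last equality holds because $\iota\zeta_H-\zeta_H$ has positive order and is killed by $D$.

\subsection{The case $d\ge3$}

Take $H=M_{r+1}$. The residue field $\varkappa_H$ of $H$ has transcendence degree at most $d$. The derivation $\Theta=\partial_U-(\partial_U\zeta_H)\partial_V$ preserves the completion of $H$, and
\[
\xi=(\xi U)\Theta+(\xi\zeta_H)\partial_V .
\]
The last term sends elements of nonnegative order to elements of positive order. Hence $\varkappa_H$ is stable under the derivation $(\xi U)^{-1}\xi$ of $\varkappa$.

For the rest of this subsection we work in $\varkappa$ and identify $E$ with its residues, so that $x_1=z_0$. The space $\Omega$ of K\"ahler differentials of $\varkappa$ over $\C$ has dimension $1+\sum_{i=0}^r(d_i-1)$, and $\xi$ acts on it by the Lie derivative. Put
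\[
\alpha_i^{(j)}=db_i^{(j)}-b_i^{(j+1)}da_i,\qquad \alpha_i=\alpha_i^{(0)},\qquad N_i=\operatorname{span}_\varkappa\{\alpha_i^{(j)}:j\ge0\}.
\]
Then $\xi\alpha_i^{(j)}=(\xi a_i)\alpha_i^{(j+1)}$ and $\dim N_i\le d_i-1$. For $i\ge1$ we have $[e_i,dx_i]=-w_ida_i-\alpha_i$. It follows by induction on $i$ that $da_0$ and $N_0,\dots,N_r$ span $\Omega$. So the sum $N_0\oplus\dots\oplus N_r$ is direct, and $\dim N_i=d_i-1$.

For $x_i=(u_i,v_i)$, formula \eqref{law} gives
\[
du_{i+1}\wedge dv_{i+1}-du_i\wedge dv_i=-2\,d(w_i\alpha_i).
\]
Contract with $\xi$ and put $\beta_i=[\xi x_i,dx_i]$. Since $\alpha_i(\xi)=0$, we get
\[
\beta_{r+1}=\beta_1-2\sum_{i=1}^r\xi(w_i\alpha_i),\qquad \beta_1=-b_0''\alpha_0 .
\]

The forms $\xi^j\beta_{r+1}$ lie in $\varkappa\,d\varkappa_H$ and vanish on $\xi$, while $dU$ does not. So their span has dimension at most $d-1$. It projects onto $N_0$, hence isomorphically. Let $R\in K_0[\xi]$ be the monic operator of order $d-1$ with $R\beta_1=0$. Then $R\beta_{r+1}=0$, and in particular
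\begin{equation}\label{ode}
R\,\xi(w_k\alpha_k)=0 .
\end{equation}

We show that this is impossible. The sides $1,\dots,k-1$ are algebraic, so $B=\ov{K_0}$ contains $x_k$, and it is independent of $M_k$ over $\C(x_k)$. Extend $\ord_{w_k}$ from $M_k$ to $BM_k$ by the Gauss construction, trivially on $B$.

The slope of $\xi x_k\in B^2$ is a M\"obius transform of $a_0$ over $\ov{\C(x_k)}$. As $d\ge3$, it is transcendental over $\C(x_k)$. So its residue is transcendental over $K_k$, and $g=[e_k,\xi x_k]$ has order zero. Now
\[
w_k\,\xi a_k=-g,\qquad w_k\,\xi w_k=-gb_k''-w_k\,\xi u_k .
\]
The ring $\mathcal O$ generated by $B$ and $K_k$ contains $w_k$, lies in the valuation ring, and is stable under $w_k\xi$. By induction,
\[
\xi^j(w_k\alpha_k)\in w_k^{1-2j}\Bigl(c_j(gb_k'')^j\alpha_k+w_k\sum_i\mathcal O\,\alpha_k^{(i)}\Bigr)
\]
with nonzero integers $c_j$. Complete $\alpha_k$ to a basis of $N_k$ defined over $K_k$. In \eqref{ode}, the coefficient of $\alpha_k$ in the term $j=d$ has order $1-2d$, and all the other terms have larger order. This is a contradiction.

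\subsection{The case $d=2$}

Here the previous argument can fail, because the formal curves may be leaves of one foliation, such as a family of logarithmic spirals. We first find an element
\begin{equation}\label{y}
y\in\ov{M_0}\cap\ov{M_{r+1}},\qquad y\notin\ov E .
\end{equation}

Since $d=2$, the field $\ov E$ maps onto $\varkappa$. So, for either choice of $H$, the field $\cP$ consists of the Puiseux series in $\zeta_H$ over $\ov E$, and $H$ consists of series with coefficients in $\ov{\C(U,V)}$. Let $\mathfrak g$ be the set of derivations of $\cP$ over $\C$ that preserve $\ov E$ and $\ov\cL$, commute with $\iota$, and do not lower orders. It is a Lie algebra and a vector space over $\ov E$.

Any derivation of $\ov E$ that kills $U$ and $V$, applied to the coefficients of series in $\zeta_H$, belongs to $\mathfrak g$ by \eqref{zeta} and kills $H$. Over $\ov\cL$, these derivations span all derivations of $\ov\cL$ over $H$.

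Suppose that a nonzero $Y\in\mathfrak g$ kills $\ov E$. Then $Y=(Y\zeta_H)\,\partial/\partial\zeta_H$ and $\ord Y\zeta_H\ge2$. The commutator $[D,Y]$ also kills $\ov E$, so it equals $fY$ with $f=D(Y\zeta_H)/Y\zeta_H$. This element lies in $\ov\cL$, since it equals $([D,Y]w_0)/Yw_0$. It is fixed by $\iota$ and has order $-2$. Then $\ov\cL=\ov{E(f)}$ is stable under $\iota$, contrary to Lemma \ref{moves}.

So $\mathfrak g$ restricts injectively to $\ov E$, and its span over $\ov\cL$ contains no nonzero derivation that kills $E$. On a smooth model of $\cL$, consider the smallest involutive distribution tangent to the fibers of the two projections given by $M_0$ and $M_{r+1}$. It lies in this span.

Its general leaves are algebraic. Indeed, the short chains of a fixed length that start at a general point and move alternately in the fibers of the two projections form an open piece of a smooth algebraic variety. Their endpoints lie in the leaf, and for a large length they fill an open part of it, by the Chow--Rashevskii theorem. By Bonnet's theorem, the distribution is the common kernel of the differentials of its rational first integrals. One of these is transcendental over $E$, and this gives \eqref{y}.

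Now apply section \ref{exp} anew, to the side $k$ and $B=E_{[k+1,r+1]}$. The valuation is trivial on $\ov B$, which contains $x_{k+1}$ and $y$. The vertices $x_k$ and $x_{k+1}$ have the same residue. So the valuation is also trivial on $\ov{M_0}=\ov{\C(x_k,y)}$. Thus all derivatives of $y$, with respect to $x_k$ and with respect to $x_{k+1}$, have nonnegative order. In particular $y\in\varkappa[[w_k]]$.

The substitution $w_k\mapsto-w_k$ exchanges $x_k$ and $x_{k+1}$. So all derivatives of $y(w_k)-y(-w_k)$ with respect to $x_{k+1}$ have nonnegative order. If this odd series were nonzero, \eqref{drop} would produce a derivative of order $-1$. Hence $y$ is even in $w_k$.

Write $x_k=(u,v)$. Evenness says that the odd derivatives of $y$ in the direction $e_k$ have zero residue. The first of them shows that $\sigma=-y_u/y_v$ has residue $a_k$. The valuation is trivial on $\ov{M_0}$, so all odd derivatives of $y$ in the direction $(1,\sigma)$ vanish identically. On the residues of $\ov{M_0}$, the derivation $\partial_u+\sigma\partial_v$ acts as $\xi/b_k''$. In particular, it does not kill $\sigma$.

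Realize $y$ as a holomorphic function of $(u,v)$, by taking the leaf through a general point of a model of $M_0(x_k,y)$. Its level curves have nonzero curvature, and $y$ is even on each of their tangent lines about the point of tangency. This is the condition that appears in the study of integrable outer billiards \cite{Ta,GS}. Here it holds for all level curves at once, and we show that they are conics.

A line $v=au-b$ touches one level curve, at the abscissa $G(a,b)$, and meets a nearby level curve at the abscissas $G\pm\sqrt T$. The abscissa $u(a,b)$ of the intersection with a fixed curve satisfies $u_a+uu_b=0$. Adding and subtracting the two equations, we get
\[
T_b=-2(G_a+GG_b),\qquad T_a=-GT_b-2TG_b .
\]
So $T_b$ and $T_{ab}$ do not depend on the level, and therefore neither does $TG_{bb}$. But $T$ does, so $G_{bb}=0$. Then $G$ is affine in $b$, and $T$ is at most quadratic in $b$. For a fixed $a$, the equation $(u-G)^2=T$ with $b=au-v$ is that of a conic.

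Thus the Wronskian of $1,u,v,u^2,uv,v^2$ with respect to $\partial_u+\sigma\partial_v$ is zero. Taking residues, we find that $z_k$ lies on a conic. This contradicts the transcendence of the side $k$, and completes the proof of Proposition \ref{free}. \qed

\medskip
By Corollary \ref{red}, Conjecture \ref{conj} would follow from a negative answer to the following question.

\begin{question}
Can a convex body bounded by finitely many algebraic arcs and segments have an open set of periodic points whose orbits are not corner orbits?
\end{question}

\end{document}
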